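\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\parskip=\smallskipamount

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Simpler Example on $s$-H-Convexity in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32F17, 32T99. Secondary 32T20.}
\keywords{$s$-H-convexity, worm domain, Stein neighborhood basis, star-shaped set.}

\begin{abstract}
L.\ Simon and B.\ Stens{\o}nes showed that the closure of a bounded domain in $\C^2$ with $\mathcal{C}^{1,1}$-boundary can have a Stein neighborhood basis without being $s$-H-convex for any $s\geq 1$. We give a short proof, using an explicit domain whose Stein neighborhoods are its own dilates in the coordinates $(\ln|z|,w)$.
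\end{abstract}

\maketitle

\section{Introduction}

The $s$-H-convexity of J.\ Chaumat and A.-M.\ Chollet \cite{CC}, which originates in work of A.\ Dufresnoy \cite{Du} on the $\overline{\partial}$-equation, is a quantitative form of having a Stein neighborhood basis. Let $s\geq 1$ and write $d$ for the Euclidean distance. A nonempty compact set $K\subseteq\C^n$ is \emph{$s$-H-convex} if, for some constant $C\in(0,1]$ and every $\epsilon\in(0,1]$, one can find a pseudoconvex open set $U$ with
\begin{align*}
\{p\in\C^n\colon d(p,K)<C\epsilon^s\}\subseteq U\subseteq\{p\in\C^n\colon d(p,K)<\epsilon\}.
\end{align*}

The worm domains of K.\ Diederich and J.\ E.\ Forn{\ae}ss \cite{DF} show that the closure of a smoothly bounded pseudoconvex domain need not have a Stein neighborhood basis. L.\ Simon and B.\ Stens{\o}nes \cite{SS} modified a worm so that such a basis exists, but no estimate of the above kind holds:

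\begin{theorem}[Simon--Stens{\o}nes]\label{main}
There is a nonempty bounded pseudoconvex domain $\Omega\subseteq\C^2$ with $\mathcal{C}^{1,1}$-boundary for which both of the following hold:
\begin{itemize}
\item $\overline{\Omega}$ admits a basis of Stein neighborhoods,
\item there is no real number $s\geq 1$ for which $\overline{\Omega}$ is $s$-H-convex.
\end{itemize}
\end{theorem}

Most of the work in \cite{SS} goes into the first assertion. The neighborhoods constructed there are intersections of a non-pseudoconvex domain of rotating discs with a domain of rotating half planes. They depend on three parameters and call for a special smoothing of the radius function, a delicate trigonometric estimate in two variables, and two Levi form computations.

We prove Theorem \ref{main} with a different domain, for which these steps are not needed. Our $\Omega$ is strictly star-shaped in the coordinates $(\ln|z|,w)$, so its dilates already form a Stein neighborhood basis.

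From \cite{SS} we take the idea of using a worm that makes exactly half a turn, with ends that miss each other by an amount vanishing to infinite order. The argument in Section \ref{sh} is also that of \cite{SS}, adapted to our domain. Dilating a strictly star-shaped domain is a classical way of producing neighborhoods; compare the use of transverse holomorphic vector fields by J.\ E.\ Forn{\ae}ss and A.\ Nagel \cite{FN}. What we add is a choice of the ends of the worm that allows these two ideas to be combined. No result of \cite{SS} is used in the proof. The question about $\mathcal{C}^2$-boundaries raised there is not addressed.

Section \ref{prelim} contains the definition of $\Omega$ and the picture behind it. In Section \ref{sh} we rule out $s$-H-convexity. In Section \ref{stein} we obtain the Stein neighborhood basis from two lemmas, which are proved in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

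Throughout, $a:=\pi/2$ and $\C^*:=\C\setminus\{0\}$. Define $g\colon\R\to\R$ and $c\colon\R\to\C$ by
\begin{align*}
g(x)=
\begin{cases}
0 & \text{if } x\leq 0,\\
xe^{-1/x} & \text{if } x>0,
\end{cases}
\qquad
c(t)=
\begin{cases}
-i+t & \text{if } t\leq -a,\\
e^{it}-a & \text{if } |t|\leq a,\\
i-t & \text{if } t\geq a.
\end{cases}
\end{align*}
The function $g$ is smooth and nondecreasing, and it is convex because $g''(x)=x^{-3}e^{-1/x}$ for $x>0$. Hence
\begin{align*}
\varphi(t):=g(|t|-a)
\end{align*}
is smooth, even and convex, and it vanishes exactly on $[-a,a]$. The pieces of $c$ agree to first order at $\pm a$, so $c$ is of class $\mathcal{C}^{1,1}$. We put
\begin{align*}
\rho(t,w):=|w-c(t)|^2+\varphi(t)-1\qquad\text{for }(t,w)\in\R\times\C,
\end{align*}
and we will prove Theorem \ref{main} for the set
\begin{align*}
\Omega:=\{(z,w)\in\C^*\times\C\colon R(z,w)<0\},\qquad R(z,w):=\rho(\ln|z|,w).
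\end{align*}

\begin{lemma}\label{basic}
The set $\Omega$ is a nonempty bounded domain with $\mathcal{C}^{1,1}$-boundary. Its closure in $\C^2$ is the compact subset $\{R\leq 0\}$ of $\C^*\times\C$.
\end{lemma}

\begin{proof}
Since $\varphi(t)\to\infty$ as $|t|\to\infty$, the set $\{\rho\leq 0\}$ is compact, and so is $\{R\leq 0\}$. The homeomorphism $(t,w)\mapsto(t,w-c(t))$ maps $\{\rho<0\}$ onto the nonempty convex set $\{|w|^2+\varphi(t)<1\}$. Thus the open set $\Omega$, which is homeomorphic to $\{\rho<0\}\times S^1$, is nonempty and connected.

As $R$ is locally of class $\mathcal{C}^{1,1}$, it remains to check that $\nabla\rho\neq 0$ wherever $\rho=0$. If $w\neq c(t)$, the gradient in $w$ is nonzero. If $w=c(t)$, then $\varphi(t)=1$ and $\partial\rho/\partial t=\varphi'(t)\neq 0$.
\end{proof}

\begin{remark}
As in \cite{SS}, a $\mathcal{C}^{1,1}$-boundary is one with local defining functions of class $\mathcal{C}^{1,1}$ whose gradients do not vanish. Besides the elementary properties of plurisubharmonic functions, we use two textbook facts (see e.g.\ \cite{Ho}). First, an open subset of $\C^n$ is pseudoconvex, or equivalently Stein, if and only if it has a continuous plurisubharmonic exhaustion function. Second, a continuous real function is plurisubharmonic if and only if its complex Hessian is positive semidefinite in the sense of distributions.
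\end{remark}

\begin{notation}
For $r>0$ we write $\Omega(r):=\{p\in\C^2\colon d(p,\overline{\Omega})<r\}$.
\end{notation}

The following \emph{informal} description is not needed for the proofs. Think of $t=\ln|z|$ as time and of $\Omega$ as a disc moving in the $w$-plane. Its center $c(t)$ travels along a U-shaped curve, consisting of a half circle and two tangent rays. Along the half circle $\Omega$ is a classical worm, and along each ray it is convex in $(t,w)$. This accounts for pseudoconvexity.

Unit discs centered at $c(t)$ and $c(-t)$, $t\geq a$, would touch at $w=-t$. The term $\varphi$ pulls them apart, but by a gap that vanishes to infinite order at $t=a$, and this destroys $s$-H-convexity. Finally, the curve is positioned so that the points of contact $(\pm t,-t)$ lie on lines through the origin of $\R\times\C$. This makes it possible for $\{\rho<0\}$ to be star-shaped about the origin.

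\section{Regarding $s$-H-Convexity}\label{sh}

For $x\geq 0$ let $p_x:=(1,-a-x)$. We first use the Kontinuit\"atssatz argument to show that even a very thin pseudoconvex neighborhood of $\overline{\Omega}$ has to contain $p_x$.

\begin{lemma}\label{annuli}
If $0<x\leq 1$, then every pseudoconvex open set $U\supseteq\Omega(g(x))$ contains $p_x$.
\end{lemma}

\begin{proof}
For $\tau\in[a,a+x]$ consider the annulus
\begin{align*}
A_\tau:=\{(z,-\tau)\colon e^{-\tau}\leq|z|\leq e^{\tau}\}.
\end{align*}
Since $\rho(t,-a)=0$ for $|t|\leq a$, we have $A_a\subseteq\overline{\Omega}\subseteq U$. Over a point $z$ with $|z|=e^{\pm\tau}$, the slice of $\Omega$ is the disc with center $\pm i-\tau$ and radius
\begin{align*}
\sqrt{1-\varphi(\tau)}\geq\sqrt{1-g(x)}>1-g(x),
\end{align*}
where we used $0<g(x)<1$. The point $-\tau$ is at distance $1$ from this center. Hence the boundary circles of all the $A_\tau$ lie in $\Omega(g(x))\subseteq U$.

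Let $h$ be a continuous plurisubharmonic exhaustion function of $U$, and let $M$ be its maximum on the union of these circles, which is compact. The set $T:=\{\tau\in[a,a+x]\colon A_\tau\subseteq U\}$ is relatively open and contains $a$. By the maximum principle, every $A_\tau$ with $\tau\in T$ lies in the compact set $\{h\leq M\}\subseteq U$, so $T$ is also closed. Therefore $p_x\in A_{a+x}\subseteq U$.
\end{proof}

On the other hand, the distance from $p_x$ to $\overline{\Omega}$ is of order $x$, which is much larger than $g(x)$. This gives the second assertion of Theorem \ref{main}:

\begin{proposition}\label{notsh}
There is no $s\geq 1$ for which $\overline{\Omega}$ is $s$-H-convex.
\end{proposition}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $R$ on the closed ball of radius $1/2$ about $p_0\in\overline{\Omega}$. For $0<x\leq 1/4$, this ball contains both $p_x$ and a point $q\in\overline{\Omega}$ nearest to $p_x$. Since $R(p_x)=(1+x)^2-1$ and $R(q)\leq 0$, we get
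\begin{align}\label{dist}
2x\leq R(p_x)-R(q)\leq L\cdot d(p_x,\overline{\Omega}).
\end{align}

Suppose that $\overline{\Omega}$ is $s$-H-convex with constant $C$. As $g$ vanishes to infinite order at $0$, we can choose $x\in(0,1/4]$ so small that $\epsilon:=2x/L$ satisfies $\epsilon\leq 1$ and $g(x)\leq C\epsilon^s$. Then there is a pseudoconvex open set $U$ with $\Omega(g(x))\subseteq U\subseteq\Omega(\epsilon)$. Lemma \ref{annuli} gives $d(p_x,\overline{\Omega})<\epsilon$, contradicting \eqref{dist}.
\end{proof}

\section{Existence of a Stein Neighborhood Basis}\label{stein}

The neighborhoods are the following dilates of $\Omega$.

\begin{definition}
For $0<\lambda\leq 1$ let
\begin{align*}
D_\lambda:=\{(z,w)\in\C^*\times\C\colon\rho(\lambda\ln|z|,\lambda w)<0\}.
\end{align*}
In particular, $D_1=\Omega$.
\end{definition}

We need two lemmas, both proved in Section \ref{proofs}. The first implies that $\{\rho<0\}$ is strictly star-shaped.

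\begin{lemma}\label{star}
For all $(t,w)\in\R\times\C$ and $0<\lambda<1$ we have
\begin{align*}
\rho(\lambda t,\lambda w)<\lambda\,\rho(t,w).
\end{align*}
\end{lemma}

\begin{lemma}\label{pscx}
The set $D_\lambda$ is pseudoconvex for every $0<\lambda\leq 1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{basic} and \ref{pscx}, $\Omega$ is a nonempty bounded pseudoconvex domain with $\mathcal{C}^{1,1}$-boundary. For $0<\lambda<1$, the open set $D_\lambda$ contains $\overline{\Omega}=\{R\leq 0\}$ by Lemma \ref{star}, and it is Stein by Lemma \ref{pscx}. Moreover, $D_\lambda$ is the image of $\Omega$ under the map
\begin{align*}
(z,w)\mapsto\big(|z|^{(1/\lambda)-1}z,\ w/\lambda\big).
\end{align*}
As $\lambda\to 1$, these maps converge to the identity uniformly on the compact set $\overline{\Omega}\subseteq\C^*\times\C$. So, given $\epsilon>0$, we have $\overline{\Omega}\subseteq D_\lambda\subseteq\Omega(\epsilon)$ for all $\lambda<1$ close enough to $1$. This proves the first assertion, and the second is Proposition \ref{notsh}.
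\end{proof}

\section{Remaining Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{star}]
Let $p=(t,w)$, and put $u=w-c(t)$ and $v=w-tc'(t)$. The radial derivative of $\rho$ is $p\cdot\nabla\rho(p)=2\re(\overline{u}v)+t\varphi'(t)$. Since $2\re(\overline{u}v)-|u|^2=|v|^2-|v-u|^2$, we obtain
\begin{align}\label{euler}
p\cdot\nabla\rho(p)-\rho(p)=|v|^2+m(t),
\end{align}
where
\begin{align*}
m(t):=1-|c(t)-tc'(t)|^2+t\varphi'(t)-\varphi(t).
\end{align*}
We claim that $m(t)>0$ whenever $|t|\neq a$. The function $m$ is even, because $c(-t)=\overline{c(t)}$ and $\varphi$ is even, so we may assume $t\geq 0$.

If $t=a+x$ with $x>0$, then $c(t)-tc'(t)=i$, and therefore
\begin{align*}
m(t)=tg'(x)-g(x)\geq xg'(x)-g(x)=e^{-1/x}>0.
\end{align*}
If $0\leq t\leq a$, then $c(t)-tc'(t)=(1-it)e^{it}-a$, and therefore
\begin{align*}
m(t)=2a(\cos t+t\sin t)-t^2-a^2,\qquad m'(t)=2t(a\cos t-1).
\end{align*}
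So on $[0,a]$ the function $m$ first increases from $m(0)=a(2-a)>0$ and then strictly decreases to $m(a)=0$. This proves the claim.

Applying \eqref{euler} at the point $\lambda p$, $\lambda>0$, gives
\begin{align*}
\frac{d}{d\lambda}\,\frac{\rho(\lambda p)}{\lambda}
=\frac{\lambda p\cdot\nabla\rho(\lambda p)-\rho(\lambda p)}{\lambda^2}
\geq\frac{m(\lambda t)}{\lambda^2},
\end{align*}
and the right hand side is positive for all but at most one $\lambda$. Thus $\rho(\lambda p)/\lambda$ is strictly increasing in $\lambda$. Comparing with $\lambda=1$ finishes the proof.
\end{proof}

The treatment of the region $|t|<a$ in the next proof is a variant of the usual proof that worm domains are pseudoconvex, which uses a local branch of the argument (see e.g.\ \cite{KP}).

\begin{proof}[Proof of Lemma \ref{pscx}]
The function $\chi(y):=-\ln(-y)$ is convex and increasing on $(-\infty,0)$, and tends to $\infty$ as $y\to 0$. Since $\{\rho\leq 0\}$ is compact, $\chi(\rho(\lambda\ln|z|,\lambda w))$ is a continuous exhaustion function of $D_\lambda$. In the local holomorphic coordinates $(\zeta,\omega)=(\lambda\log z,\lambda w)$ it takes the form
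\begin{align*}
\psi(\zeta,\omega)=\chi(\rho(t,\omega)),\qquad t=\re\zeta.
\end{align*}
So it suffices to show that $\psi$ is plurisubharmonic on $\{\rho(t,\omega)<0\}$.

On each of the regions $t>a$ and $t<-a$, the function $c$ is affine. Hence $\rho$ is convex there, and so is $\psi$.

On the region $|t|<a$ we have $\rho(t,\omega)=|\omega+a-e^{it}|^2-1$, so $\rho<0$ forces $\omega+a\neq 0$. Writing $\omega+a=re^{i\theta}$ with $r>0$ and a local branch $\theta$ of the argument, we get $\rho=r\,(r-2\cos(\theta-t))$. It follows that $\cos(\theta-t)>0$ and
\begin{align*}
\psi=-\ln r+\chi\big(r-2\cos(\theta-t)\big).
\end{align*}
The functions $\ln r$ and $\theta-t$ are pluriharmonic, $r=|\omega+a|$ is plurisubharmonic, and $-\cos$ is convex on every interval where $\cos$ is positive. Hence $r-2\cos(\theta-t)$ is plurisubharmonic, and so is $\psi$.

Finally, $\psi$ is locally of class $\mathcal{C}^{1,1}$, so its second derivatives in the sense of distributions are locally bounded functions. We have shown that its complex Hessian is positive semidefinite outside the null set $\{|t|=a\}$. It is therefore positive semidefinite as a distribution, and $\psi$ is plurisubharmonic.
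\end{proof}

\begin{thebibliography}{9}

\bibitem{CC}
J.~Chaumat and A.-M.~Chollet, \emph{Noyaux pour r\'esoudre l'\'equation $\overline{\partial}$ dans des classes ind\'efiniment diff\'erentiables}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 585--588.

\bibitem{DF}
K.~Diederich and J.~E.~Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{Du}
A.~Dufresnoy, \emph{Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney}, Ann. Inst. Fourier (Grenoble) \textbf{29} (1979), 229--238.

\bibitem{FN}
J.~E.~Forn{\ae}ss and A.~Nagel, \emph{The Mergelyan property for weakly pseudoconvex domains}, Manuscripta Math. \textbf{22} (1977), 199--208.

\bibitem{Ho}
L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, Amsterdam, 1990.

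\bibitem{KP}
S.~G.~Krantz and M.~M.~Peloso, \emph{Analysis and geometry on worm domains}, arXiv:0710.4087 (2007).

\bibitem{SS}
L.~Simon and B.~Stens{\o}nes, \emph{An example on $s$-H-convexity in $\mathbb{C}^2$}, arXiv:1807.10185 (2018).

\end{thebibliography}

\end{document}
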